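# A short proof that the covering spectrum of a surface cannot be heard

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Smit, Gornet and Sutton proved that for every $n\ge1$ there are Sunada-isospectral closed surfaces of genus $7n+1$ with distinct covering spectra. We give a short proof using only Sunada's theorem and elementary topology and geometry. It needs neither an enumeration of cycles nor a limiting argument. The same proof gives hyperbolic examples, which answers a question of those authors.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold. For $\delta>0$, let $F_\delta$ be the normal subgroup of $\pi_1(M)$ generated by the loops that lie in some open ball of radius $\delta$. The *covering spectrum* of Sormani and Wei [SW] is
$$\operatorname{CovSpec}(M)=\{\delta>0:\ F_\delta\neq F_{\delta'}\text{ for all }\delta'>\delta\}.$$

We use the following source of isospectral manifolds.

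**Sunada's theorem** [Su]. *Let a finite group $G$ act freely and isometrically on a closed Riemannian manifold $X$. Let $H_1,H_2$ be subgroups such that $|H_1\cap K|=|H_2\cap K|$ for every conjugacy class $K$ of $G$. Then $H_1\backslash X$ and $H_2\backslash X$ have the same Laplace spectrum.*

Such quotients are called *Sunada-isospectral*.

**Theorem.** *Let $n\geq 1$.*

1. *There are closed connected orientable Sunada-isospectral surfaces $M_1,M_2$ of genus $7n+1$ with distinct covering spectra.*
2. *They can be chosen to have constant curvature $-1$.*

**Previous results.** De Smit, Gornet and Sutton constructed isospectral manifolds with distinct covering spectra in all dimensions at least three [DGS1]. Part 1 is the main theorem of their sequel [DGS2], which contains the only earlier proof that I know. That proof lists the short cycles of two weighted Schreier graphs to show that the graphs have different covering spectra. It then builds families of surfaces collapsing to the graphs. Finally it invokes the Sormani–Wei theorem that the covering spectrum is continuous under Gromov–Hausdorff convergence [SW, Corollary 8.5].

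The introduction of [DGS2] asks whether the covering spectrum is a spectral invariant among Riemann surfaces, that is, in constant curvature $-1$.

**What is new.** The proof below removes the graphs, the list of cycles, the collapse and the continuity theorem. Part 2, which to my knowledge is new, answers the question negatively and takes one further paragraph.

The idea is to arrange that each $M_i$ has just two short curves: $\alpha_i$ of length $2$ and $\gamma_i$ of length $3$. In $M_1$, the curve $\gamma_1$ bounds a one-holed torus containing $\alpha_1$, so killing $\alpha_1$ kills $\gamma_1$. In $M_2$, the two curves are independent in homology.

**Credit.** Like [DGS2], we use the classical actions of $\mathrm{GL}_3(\mathbb F_2)$ on the points and lines of the Fano plane; see [B, Chapter 11]. Lemma 1 is known [SW, DGS1] and is reproved here. Lemma 2 is in the spirit of the prescription of shortest loops in higher dimensions in [DGS1]. Maungchang [M] compared the lifts of a single curve to two Sunada covers in order to distinguish simple length spectra.

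## 2. Short loops

Let $N(r)$ be the normal subgroup of $\pi_1(M)$ generated by the loops of length less than $r$.

**Lemma 1.** $F_\delta=N(2\delta)$.

*Proof.* A loop of length less than $2\delta$ lies in the open $\delta$-ball about any of its points. Conversely, take a loop in the open $\delta$-ball about $x$. We may assume it is piecewise smooth. Let $d<\delta$ be its maximal distance from $x$. Cut it into arcs of length less than $2(\delta-d)$, and join the cut points to $x$ by minimizing geodesics. This writes the loop, up to conjugacy, as a product of loops of length less than $2\delta$. ∎

Let $S=T\cup R$ be the closed orientable surface of genus $n+1$. Here $T$ is a one-holed torus, $R$ has genus $n$, and they meet along their common boundary circle $\gamma$. Take the base point on $\gamma$, and write $[a,b]=aba^{-1}b^{-1}$. Standard generators $a,b$ of $\pi_1(T)$ and $a_j,b_j$ of $\pi_1(R)$ give
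$$\pi_1(S)=\big\langle a,b,a_1,b_1,\dots,a_n,b_n\ \big|\ [a,b]=[a_1,b_1]\cdots[a_n,b_n]\big\rangle,$$
with $\gamma$ representing $[a,b]$. Let $\alpha$ be a simple closed curve in the interior of $T$ that is freely homotopic to $a$. In $H_1(S;\mathbb Z)$, the class $[\gamma]$ is zero and $[\alpha]$ has infinite order.

**Lemma 2.** *The surface $S$ has a smooth metric with the following property.*

> $(\ast)$ *The curve $\alpha$ has length $2$ and $\gamma$ has length $3$. Every noncontractible loop of length less than $4$ is either freely homotopic to $\alpha^{\pm1}$, or is freely homotopic to $\gamma^{\pm1}$ and has length at least $3$.*

*Proof.* Choose a metric $g_0$ in which $\alpha$ and $\gamma$ are the middle circles of disjoint flat cylinders $(\mathbb R/2\mathbb Z)\times[-3,3]$ and $(\mathbb R/3\mathbb Z)\times[-3,3]$. Let $W$ be the union of the two bands where the second coordinate lies in $(-1,1)$. By compactness, there is $\eta>0$ such that all loops of $g_0$-length less than $\eta$ are contractible. Use the metric $f^2g_0$, where $f\ge1$ is smooth, $f=1$ on $\alpha\cup\gamma$, and $f\ge4/\eta$ outside $W$.

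A noncontractible loop of length less than $4$ must then meet $W$. It is too short to reach an end of the cylinder and return, so it stays in that cylinder and winds $k\neq0$ times around it. Its length is at least $2|k|$ in the first cylinder and at least $3|k|$ in the second. Hence $|k|=1$, and $(\ast)$ follows. ∎

## 3. Proof of part 1

Give $S$ any metric satisfying $(\ast)$, and give its covers the lifted metrics.

### Step 1. Three linear maps

The group $\mathrm{GL}_3(\mathbb F_2)$ acts on the set $V_1$ of the seven nonzero vectors of $\mathbb F_2^3$. It also acts on the set $V_2$ of the seven nonzero linear forms. Each element $g$ fixes equally many points in $V_1$ and $V_2$, because $g-I$ and its transpose have the same rank. Put
$$A(x,y,z)=(y,z,x),\qquad B(x,y,z)=(x+y+z,\,y,\,z),\qquad U(x,y,z)=(y,\,z,\,x+y).$$
We have $B^2=I$, and both $ABA^{-1}$ and $UBU^{-1}$ send $(x,y,z)$ to $(x,\,y,\,x+y+z)$. Therefore
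$$[A,B]=[U,B]=C,\qquad\text{where }C(x,y,z)=(x+y+z,\,y,\,x).\tag{1}$$
We need three facts.

* **(i)** *$U$ is a $7$-cycle on each $V_i$.* On $V_1$ it acts by
$$001\to010\to101\to011\to111\to110\to100\to001.$$
So it has order $7$, and it has no fixed point in $V_2$ either.
* **(ii)** *Each of $A$ and $C$ has exactly one fixed point in each $V_i$.* Indeed, the only nonzero vector fixed by either map is $111$.
* **(iii)** *$A$ and $B$ have a common fixed point in $V_1$, but none in $V_2$.* Both fix $111$. The form fixed by $A$ is $x+y+z$, and composing it with $B$ gives $x$.

### Step 2. The Sunada pair

By (1), there is a homomorphism $\rho:\pi_1(S)\to\mathrm{GL}_3(\mathbb F_2)$ with
$$\rho(a)=A,\qquad \rho(a_1)=U,\qquad \rho(b)=\rho(b_1)=B,\qquad \rho(a_j)=\rho(b_j)=I\quad(j\ge2).$$
Its image $G$ acts freely and isometrically on the cover $X\to S$ corresponding to $\ker\rho$. Let $H_i\le G$ be the stabilizer of a point of $V_i$, and put $M_i=H_i\backslash X$.

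By (i), we have $V_i\cong G/H_i$, so $|H_1|=|H_2|=|G|/7$. An element of a conjugacy class $K\subset G$ fixes exactly
$$\frac{|G|\,|H_i\cap K|}{|K|\,|H_i|}$$
points of $G/H_i$. These numbers agree for $i=1,2$, so $|H_1\cap K|=|H_2\cap K|$. Thus $M_1$ and $M_2$ are Sunada-isospectral.

Each $M_i\to S$ is a connected seven-sheeted cover whose monodromy is the action on $V_i$ through $\rho$. So $M_i$ is closed and orientable, with Euler characteristic $7\chi(S)=-14n$. Its genus is $7n+1$.

### Step 3. Reduction to two curves

The closed lifts of a loop correspond to the fixed points of its monodromy. By (ii), the loops $\alpha$ and $\gamma$, each traversed once, have unique closed lifts $\alpha_i$ and $\gamma_i$ in $M_i$. These have lengths $2$ and $3$.

A noncontractible loop in $M_i$ projects to a noncontractible loop of the same length in $S$, and free homotopies lift. Hence $(\ast)$ holds in $M_i$ for $\alpha_i$ and $\gamma_i$. Writing $\langle\!\langle\,\cdot\,\rangle\!\rangle$ for normal closure in $\pi_1(M_i)$, we get
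$$N(3)=\langle\!\langle\alpha_i\rangle\!\rangle,\qquad N(r)=\langle\!\langle\alpha_i,\gamma_i\rangle\!\rangle\quad\text{for }3<r\le4.$$
By Lemma 1,
$$\tfrac32\in\operatorname{CovSpec}(M_i)\iff\gamma_i\notin\langle\!\langle\alpha_i\rangle\!\rangle.\tag{2}$$

### Step 4. The two surfaces differ

The components of the preimage of $T$ in $M_i$ correspond to the orbits of $\rho(\pi_1T)=\langle A,B\rangle$ on $V_i$. The degree of a component is the size of its orbit. The same holds for $R$, with $\rho(\pi_1R)=\langle U,B\rangle$.

*The surface $M_1$.* By (iii), $T$ lifts homeomorphically to $M_1$. By uniqueness of the closed lifts, this copy of $T$ contains $\alpha_1$ and has boundary $\gamma_1$. So $\gamma_1$ represents a commutator $[\tilde a,\tilde b]$ with $\tilde a$ freely homotopic to $\alpha_1$. Hence $\gamma_1\in\langle\!\langle\alpha_1\rangle\!\rangle$.

*The surface $M_2$.* Let $T'$ be the component of the preimage of $T$ that has $\gamma_2$ in its boundary. By (iii), $T'\to T$ has degree greater than one. Since $\gamma_2\to\gamma$ has degree one, $T'$ has a second boundary circle $\gamma'$.

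By (i), the preimage of $R$ is connected. We can therefore travel from $\gamma_2$ to $\gamma'$ through the interior of $T'$, and return through the interior of the preimage of $R$. The resulting closed curve crosses $\gamma_2$ exactly once. Thus $[\gamma_2]\ne0$ in $H_1(M_2;\mathbb Z)$.

Suppose that $\gamma_2\in\langle\!\langle\alpha_2\rangle\!\rangle$. Then $[\gamma_2]=k[\alpha_2]$ for some integer $k$. Projecting to $S$ gives $0=[\gamma]=k[\alpha]$, so $k=0$. This contradicts $[\gamma_2]\neq0$.

By (2), the number $3/2$ belongs to $\operatorname{CovSpec}(M_2)$ but not to $\operatorname{CovSpec}(M_1)$. ∎

## 4. Proof of part 2

Section 3 applies to every metric satisfying $(\ast)$, so it suffices to find such a metric of constant negative curvature. We use three textbook facts about closed orientable surfaces of genus at least two.

* Given a pants decomposition, there is a metric of curvature $-1$ in which its curves are geodesics of any prescribed positive lengths [B, Chapter 3].
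* In curvature $-1$, every nontrivial free homotopy class contains a unique closed geodesic, which is the shortest loop in the class [B, §1.6].
* In curvature $-1$, the primitive closed geodesics of length at most $1$ are simple and pairwise disjoint. This is a consequence of the collar lemma [B, §§4.1–4.2].

Extend $\{\alpha,\gamma\}$ to a pants decomposition of $S$. Choose a metric of curvature $-1$ in which the pants curves are geodesics, $\alpha$ has length $0.2$, $\gamma$ has length $0.3$, and all the others have length $0.4$. A pants decomposition is a maximal family of disjoint simple closed geodesics, so there are no further primitive closed geodesics of length at most $1$. The only closed geodesics of length less than $0.4$ are therefore $\alpha^{\pm1}$ and $\gamma^{\pm1}$. After multiplying all lengths by $10$, this metric satisfies $(\ast)$. Applying Section 3 and scaling back, we obtain Sunada-isospectral surfaces of genus $7n+1$ and curvature $-1$ with
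$$\tfrac{3}{20}\in\operatorname{CovSpec}(M_2)\setminus\operatorname{CovSpec}(M_1).\qquad∎$$
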